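\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem*{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[Lie algebras and powers of ideals]{A characterisation of Lie algebras\\ using arbitrary powers of ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a non-trivial variety of algebras over an infinite field, with any set of multilinear operations of arity at least two, finitely many of which are binary. We prove that if subalgebras of free algebras are free and, for some $s\ge2$, the $s$-th power of every ideal is an ideal, then it is the variety of Lie algebras. The proof uses no computer algebra. The statement fails over every finite field, and it fails for infinitely many binary operations.
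\end{abstract}

\maketitle

\section{Introduction}

There are by now several ways to single out Lie algebras among varieties of non-associative algebras without mentioning any identity. Garc\'ia-Mart\'inez and Van der Linden~\cite{GV} did so by means of local algebraic cartesian closedness (LACC), and representability of representations was used in~\cite{GTVV}. Dotsenko and Garc\'ia-Mart\'inez~\cite{DG} then found a ring-theoretic characterisation: in characteristic zero, Lie algebras form the only non-trivial variety with one binary operation in which subalgebras of free algebras are free and squares of ideals are ideals. We strengthen their theorem in three directions. The square is replaced by an arbitrary power, the characteristic is arbitrary, and many operations of different arities are allowed.

\begin{itheorem}
Let $\M$ be a non-trivial variety of algebras over an infinite field. Suppose that its structure operations are multilinear of arity at least two, that finitely many of them are binary, and that
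\begin{itemize}
\item subalgebras of free algebras of $\M$ are free,
\item there is $s\ge2$ such that $I^s$ is an ideal whenever $I$ is an ideal of an algebra of $\M$.
\end{itemize}
Then $\M$ is equivalent to the variety of all Lie algebras. The same holds for homogeneous varieties over finite fields.
\end{itheorem}

Here ``equivalent'' means that the structure operations are multilinear Lie polynomials in one bracket, which is itself a linear combination of the binary structure operations and their opposites. With one binary operation, $\M$ is literally the variety of Lie algebras.

The first condition is the Nielsen--Schreier property, established for Lie algebras by Shirshov~\cite{Sh} and Witt~\cite{Wi}. Umirbaev~\cite{Um} related it to freeness of multiplicative enveloping algebras, and many examples are now known~\cite{DU,DZ}. The second condition defines $s$-varieties, which come from the work of Anderson~\cite{An} and Zwier~\cite{Zw} on radicals. Allowing $s>2$ is a real weakening: in characteristic different from two, Jordan algebras form a $3$-variety but not a $2$-variety.

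The proofs in~\cite{DG,GTVV,GV} treat the coefficients of identities of degree three as unknowns, and show by computer that a polynomial system has no solutions. In our setting the number of unknowns is unbounded, so we argue differently. Let $k$ be the dimension of the space of binary operations. We introduce \emph{stable} subspaces of that space, and prove that $k$ divides the square of the dimension of each of them. We then extract from the identities of degree three a solution of the pentagon equation. A construction of Baaj and Skandalis~\cite{BS}, in the algebraic form due to Davydov~\cite{Da} and Militaru~\cite{Mi}, attaches to this solution an algebra with a counit. The counit yields two stable subspaces of consecutive dimensions, whence $k=1$. In characteristic different from two, the same argument extends the theorem of~\cite{GV}, which concerns one operation, to our signatures (Corollary~\ref{cor:LACC}).

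The paper has four further sections. Section~\ref{sec:recoll} fixes the notation and derives the consequence of the Nielsen--Schreier property that we need. Section~\ref{sec:analysis} shows that the binary operations satisfy the identities of a $2$-variety, whatever the value of $s$. In Section~\ref{sec:elim} we rule out all operations except the Lie bracket and prove the main result, Theorem~\ref{th:main}. Section~\ref{sec:examples} shows that neither homogeneity nor the finiteness assumption can be dropped.

\section{Conventions and recollections}\label{sec:recoll}

The ground field $\kk$ is arbitrary. Structure operations are multilinear and of arity at least two. A variety is \emph{non-trivial} if some structure operation is not identically zero. It is \emph{homogeneous} if the multihomogeneous components of its identities are identities; over an infinite field this is automatic. Until Section~\ref{sec:examples}, $\M$ is a non-trivial homogeneous variety.

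For a subalgebra $I$, we denote by $I^s$ the span of the values on $I$ of all monomials of degree at least $s$. If all operations are binary, this is the span of the products of $s$ elements of $I$. We call $\M$ an \emph{$s$-variety}, where $s\ge2$, if $I^s$ is an ideal for every ideal $I$ of every algebra of $\M$.

\subsection{Free algebras and multilinear elements}

Let $F(S)$ be the free algebra of $\M$ on a set, or a vector space, $S$. For a finite set $S$, let $\cO(S)$ be the multilinear component of $F(S)$. We write $\cO(n)$ when $S=\{1,\dots,n\}$, and regard its elements as $n$-ary operations. In particular,
\[
\cX=\cO(2)
\]
is the space of binary operations. It has the involution $\mu^{\op}(a,b)=\mu(b,a)$. An expression such as $\cY(a,\cX(b,c))$, for a subspace $\cY\subseteq\cX$, denotes the span of all $\mu(a,\nu(b,c))$ with $\mu\in\cY$, $\nu\in\cX$. A \emph{binary monomial} is a multilinear monomial built from elements of $\cX$; a variable counts as one. A multilinear element is \emph{binary} if it is a linear combination of binary monomials. Whenever multilinear elements are composed, their sets of variables are understood to be disjoint.

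The following fact is standard.

\begin{lemma}\label{lm:gens}
Let $K$ be a graded subalgebra of a free algebra, and let $G$ be a graded complement of $K^2$ in $K$. If $K$ is free, the natural map $\varphi\colon F(G)\to K$ is an isomorphism.
\end{lemma}

\begin{proof}
Surjectivity follows by induction on the degree. Identify $K$ with a free algebra $F(P)$ on a vector space $P$, so that $K^n$ is the sum of the components of degree at least $n$ in $P$. The linear bijection $G\to K/K^2\cong P$ induces an isomorphism $\psi\colon F(G)\to F(P)$. If $f\ne0$ has lowest component $f_n$, of degree $n$ in $G$, then $\varphi(f)\equiv\psi(f_n)\not\equiv0$ modulo $K^{n+1}$.
\end{proof}

\subsection{Operators and expansions}

Put $U(S)=\cO(S\sqcup\{*\})$. We view its elements as operators acting on the argument $*$, so that composition gives maps $U(S)\otimes U(T)\to U(S\sqcup T)$. We have $U(\varnothing)=\kk$, and $U(\{x\})\cong\cX$ consists of the operators $L_\mu(x)=\mu(x,*)$. For each finite $T\ne\varnothing$, fix a complement $\Gamma(T)$ in $U(T)$ of
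\[
D(T)=\sum_{\substack{T=T'\sqcup T''\\ T',T''\ne\varnothing}}U(T')U(T'').
\]
We say that $\M$ is \emph{multiplicatively free} if, for each finite $S\neq\varnothing$, composition induces an isomorphism
\begin{equation}\label{eq:last}
\bigoplus_{\varnothing\ne T\subseteq S}U(S\setminus T)\otimes\Gamma(T)\cong U(S).
\end{equation}
The next statement is a multilinear form of the necessary condition of Umirbaev~\cite{Um} used in~\cite{DG}. We prove it, since we need it in any characteristic and signature.

\begin{proposition}\label{prop:free}
If ideals of codimension one in finitely generated free algebras of $\M$ are free algebras, then $\M$ is multiplicatively free.
\end{proposition}

\begin{proof}
Let $F=F(S\sqcup\{z\})$ and $K=\kk S\oplus F^2$. This is a multigraded ideal of codimension one. Its part of degree zero in $z$ is $F(S)$. For $\varnothing\ne T\subseteq S$, the components of $K$ and $K^2$ that are multilinear in $T\sqcup\{z\}$ are $U(T)z$ and $D(T)z$. We may therefore choose a multigraded complement $G$ of $K^2$ which equals $\kk S$ in degree zero in $z$, and $\Gamma(T)z$ in those components. By Lemma~\ref{lm:gens}, $F(G)\cong K$. A monomial of $F(G)$ that is multilinear in $S\sqcup\{z\}$ involves one generator from some $\Gamma(T)z$, and each element of $S\setminus T$ once. Comparing the multilinear components gives~\eqref{eq:last}.
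\end{proof}

Let $\M$ be multiplicatively free. Iterating~\eqref{eq:last}, we get
\[
U(S)\cong\bigoplus_{(T_1,\dots,T_m)}\Gamma(T_1)\otimes\cdots\otimes\Gamma(T_m),
\]
summed over ordered partitions of $S$ into non-empty \emph{blocks}. We call $(T_1,\dots,T_m)$ the \emph{type} of the summand. To \emph{expand} $f\in\cO(S\sqcup\{a\})$ \emph{at $a$} is to write $f=ua$ and to decompose $u$ into types. The last block is thus the one applied directly to $a$. We shall constantly use two immediate consequences.
\begin{itemize}
\item The maps $U(S)\otimes U(T)\to U(S\sqcup T)$ are injective. In particular, substituting non-zero multilinear elements into a non-zero multilinear element gives a non-zero result.
\item The types occurring in $uv$ are exactly the concatenations of a type occurring in $u$ with a type occurring in $v$.
\end{itemize}

\section{Preliminary analysis}\label{sec:analysis}

Call a subspace $\cY\subseteq\cX$ \emph{stable} if
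\[
\cY(a,\cX(b,c))\subseteq\cX(b,\cY(a,c))+\cX(c,\cY(a,b)).
\]
For one binary operation, stability of $\cX$ amounts to Anderson's identities for a $2$-variety~\cite{An}. The goal of this section is the following.

\begin{proposition}\label{prop:stable}
If $\M$ is a multiplicatively free $s$-variety and $\dim\cX<\infty$, then $\cX$ is stable.
\end{proposition}

We first turn the $s$-variety condition into identities. Applying them to long monomials produces some non-zero stable subspace. A dimension count in degree three then allows us to pass from this subspace to all of $\cX$.

\begin{lemma}\label{lm:identity}
Let $\M$ be an $s$-variety, $S=\{x_1,\dots,x_s\}$, $w\in\cO(S)$ and $u\in U(B)$. Then $uw$ is a linear combination of elements
\[
\tilde w(u_1x_1,\dots,u_sx_s),\qquad \tilde w\in\cO(s),\quad u_i\in U(B_i),\quad B=B_1\sqcup\dots\sqcup B_s,
\]
where some $B_i$ may be empty. In particular,
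\begin{equation}\label{eq:svar}
\cX(a,\cO(S))\subseteq\sum_{x\in S}U(S\setminus\{x\})\,\cX(a,x).
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be the ideal of $F(B\sqcup S)$ spanned by the monomials involving a variable from $S$. Since $w\in I^s$, we have $uw\in I^s$. The space $I^s$ is spanned by the elements $m(m_1,\dots,m_n)$, where $m$ is a multilinear monomial of degree $n\ge s$ and the $m_i\in I$ are monomials. If such an element is multilinear, then $n=s$ and each $m_i$ involves exactly one variable from $S$.
\end{proof}

\begin{lemma}\label{lm:exists}
If $\M$ is a multiplicatively free $s$-variety and $\cX\ne0$, then $\cX$ has a non-zero stable subspace.
\end{lemma}

\begin{proof}
Fix variables $a,z$. For a finite set $S$ of other variables, let $N(S)\subseteq\cO(S\sqcup\{a,z\})$ be spanned by the monomials having a submonomial of degree at least two that involves $a$ but not $z$. Equivalently, $f\in N(S)$ if no last block in the expansion of $f$ at $a$ contains $z$. By the first description, the collection $N$ is preserved by applying operators, by substituting multilinear elements for the variables of $S$, and by substituting $vz$ for $z$, where $v$ is an operator.

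Call $v\in U(S)$ \emph{admissible} if for each $\mu\in\cX$ there are $u_i\in U(S)$ and $\mu_i\in\cX$ with
\begin{equation}\label{eq:adm}
\mu(a,vz)\equiv\sum_i u_i\,\mu_i(a,z)\pmod{N(S)}.
\end{equation}
The tensor $\sum u_i\otimes\mu_i$ is then unique, by~\eqref{eq:last}. The properties of $N$ show that products of admissible operators are admissible, and that admissibility is preserved by substitutions for the variables of $S$. By~\eqref{eq:svar}, all operators in $s-1$ variables are admissible.

Let $\cV$ be the set of all operators
\[
L_{\nu_1}(m_1)\cdots L_{\nu_j}(m_j),\qquad j\ge1,\quad \nu_i\in\cX,
\]
where the $m_i$ are binary monomials and $\deg m_1=s-1$. These are admissible. Indeed, write $j=d+q(s-1)$ with $1\le d\le s-1$. The monomial $m_1$ is obtained by substitution from a binary monomial of degree $s-d$. Hence the product of the first $d$ factors is obtained by substitution from an operator in $(s-d)+(d-1)=s-1$ variables. So is each of the $q$ subsequent groups of $s-1$ factors.

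Let $\cY$ be the smallest subspace of $\cX$ such that the tensors $\sum u_i\otimes\mu_i$ lie in $U(S)\otimes\cY$ for all $v\in\cV$ and $\mu\in\cX$. We always choose the $u_i$ linearly independent, so that $\cY$ is spanned by the resulting $\mu_i$.

Let us show that $\cY\neq0$. Take $0\ne\lambda\in\cX$ and two monomials $m,m'$ of degree $s-1$ built from $\lambda$. Then $f=\lambda(a,\lambda(m,m'))\ne0$. For any variable $z$ of $m$ or $m'$, we can write $\lambda(m,m')=vz$ with $v\in\cV$. If $\cY=0$, then no last block of $f$ at $a$ contains any of these variables, so $f=0$, a contradiction.

Let us show that $\cY$ is stable. Take $v\in\cV$ and substitute $\nu(b,z)$ for $z$ in~\eqref{eq:adm}. Since $vL_\nu(b)\in\cV$, we obtain
\[
\sum_i u_i\,\mu_i(a,\nu(b,z))\in U(S\sqcup\{b\})\,\cY(a,z)+N(S\sqcup\{b\}).
\]
Expand $\mu_i(a,\nu(b,z))=f_i+g_i+h_i$ at $a$, where
\[
f_i\in\Gamma(\{b,z\})a,\qquad g_i\in\cX(b,\cX(a,z)),\qquad h_i\in\cX(z,\cX(a,b)).
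\]
As the $u_i$ are independent, the terms with last block $\{b,z\}$ give $f_i=0$, and those with last block $\{z\}$ give $g_i\in\cX(b,\cY(a,z))$. The same conclusion for $\nu^{\op}$, with $b$ and $z$ exchanged, gives $h_i\in\cX(z,\cY(a,b))$.
\end{proof}

Consider now the subspaces
\[
E_a=\cX(a,\cX(b,c)),\qquad E_b=\cX(b,\cX(a,c)),\qquad E_c=\cX(c,\cX(a,b)).
\]
In a multiplicatively free variety, each is isomorphic to $\cX\otimes\cX$, and any two of them intersect trivially. For instance, $E_a$ and $E_b$ have different types at $c$.

\begin{lemma}\label{lm:dim}
Let $\M$ be multiplicatively free, with $k=\dim\cX<\infty$. Let $\cY$ be stable, and put $\cZ=\cY\cap\cY^{\op}$. Then $k\dim\cZ=(\dim\cY)^2$, and
\begin{equation}\label{eq:Z}
\cX(c,\cZ(a,b))\subseteq\cY(a,\cY(b,c))+\cY(b,\cY(a,c)).
\end{equation}
\end{lemma}

\begin{proof}
Let $R$ be the space of triples $(e_a,e_b,e_c)\in E_a\times E_b\times E_c$ with zero sum. Its three projections are injective. Let $R'\subseteq R$ be given by $e_a\in\cY(a,\cX(b,c))$. By stability, the three projections send $R'$ into
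\[
\cY(a,\cX(b,c)),\qquad \cX(b,\cY(a,c)),\qquad \cX(c,\cY(a,b)),
\]
and the first of these maps is onto. The three spaces have the same dimension $k\dim\cY$, so all three maps are onto. Exchanging $a$ and $b$, we get a subspace $R''\subseteq R$ whose projections are
\[
\cX(a,\cY(b,c)),\qquad \cY(b,\cX(a,c)),\qquad \cX(c,\cY(b,a)).
\]
Injective maps preserve intersections. Therefore $R'\cap R''$ projects isomorphically onto each of
\[
\cY(a,\cY(b,c)),\qquad \cY(b,\cY(a,c)),\qquad \cX(c,\cZ(a,b)),
\]
and both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
We may assume $\cX\ne0$. Lemma~\ref{lm:exists} gives a stable $\cY\ne0$, and Lemma~\ref{lm:dim} gives a non-zero $\zeta\in\cZ$. For $\mu,\nu\in\cX$, consider
\[
f=\mu(\zeta(a,b),\nu(x,y)).
\]
Using~\eqref{eq:Z} with $c=\nu(x,y)$, and then the stability of $\cY$ twice, we see that $f$ lies in the sum of the four spaces
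\[
\cX(U(\{a,b\})x,y),\quad \cX(x,U(\{a,b\})y),\quad \cX(\cX(a,x),\cX(b,y)),\quad \cX(\cX(b,x),\cX(a,y)).
\]
Expand at $a$. In the first two spaces the first block is $\{y\}$ or $\{x\}$, and in the other two the last block is $\{x\}$ or $\{y\}$. Hence the type $(\{x,y\},\{b\})$ does not occur in $f$. But $f=uL_{\zeta^{\op}}(b)a$ for $u=\mu(*,\nu(x,y))$, so the type $(\{x,y\})$ does not occur in $u$. This says that $\mu(a,\nu(x,y))\in\cX(x,\cX(a,y))+\cX(y,\cX(a,x))$.
\end{proof}

\section{Elimination of the extra operations}\label{sec:elim}

It remains to show that there is only one binary operation, and that it generates all the others. We begin with the first claim.

\begin{proposition}\label{prop:binary}
Let $\M$ be multiplicatively free. If $\cX$ is stable and $0<k=\dim\cX<\infty$, then $\cX$ is spanned by one operation $[-,-]$, and
\begin{equation}\label{eq:Lie}
[a,[b,c]]=[[a,b],c]+[b,[a,c]],\qquad [a,b]=-[b,a].
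\end{equation}
\end{proposition}

\begin{proof}
We have $E_a\subseteq E_b\oplus E_c$. Define $W\in\End(\cX\otimes\cX)$ by
\begin{equation}\label{eq:W}
W(\mu\otimes\nu)=\sum\mu'\otimes\nu',\quad\text{where}\quad \mu(a,\nu(b,c))\equiv\sum\nu'(\mu'(a,b),c)\pmod{E_b}.
\end{equation}
Since $E_a\cap E_b=0$, the map $W$ is invertible.

\emph{Step 1: the pentagon equation.} We claim that
\begin{equation}\label{eq:pent}
W_{23}W_{12}=W_{12}W_{13}W_{23},
\end{equation}
where the subscripts indicate the factors of $\cX^{\otimes3}$ on which $W$ acts. For each bracketing of $abcd$, we encode the monomials of that shape by tensors in $\cX^{\otimes3}$, the $i$-th factor being the operation that separates the $i$-th letter from the next one. Rule~\eqref{eq:W} gives two chains of rewritings:
\begin{gather*}
a(b(cd))\xrightarrow{W_{12}}(ab)(cd)\xrightarrow{W_{23}}((ab)c)d,\\
a(b(cd))\xrightarrow{W_{23}}a((bc)d)\xrightarrow{W_{13}}(a(bc))d\xrightarrow{W_{12}}((ab)c)d.
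\end{gather*}
The terms discarded along the way have the shapes
\[
b(a(cd)),\quad c((ab)d),\quad a(c(bd)),\quad (bc)(ad),\quad (b(ac))d.
\]
By stability, a term of the third shape is a sum of terms of shapes $c(a(bd))$ and $(bd)(ac)$. In the expansion at $a$, every discarded term therefore has first block different from $\{d\}$ or last block different from $\{b\}$. So both chains compute the component of type $(\{d\},\{c\},\{b\})$ of the initial monomial. The summand of that type is $\cX^{\otimes3}$, which proves~\eqref{eq:pent}.

\emph{Step 2: the algebra of coefficients.} This step is a small part of the known construction of Hopf algebras from solutions of~\eqref{eq:pent}, see~\cite{BS,Da,Mi}. View $W$ as an element of $\End(\cX)\otimes\End(\cX)$. For a linear form $\alpha$ on $\End(\cX)$, put $h_\alpha=(\id\otimes\alpha)(W)$. Let $H$ be the space of all $h_\alpha$, and $H'$ the space of all $(\alpha\otimes\id)(W)$, so that $W\in H\otimes H'$. The equation $W_{12}W_{13}=W_{23}W_{12}W_{23}^{-1}$ gives
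\begin{equation}\label{eq:conv}
h_\alpha h_\beta=h_\gamma,\quad\text{where}\quad\gamma(g)=(\alpha\otimes\beta)\bigl(W(g\otimes1)W^{-1}\bigr).
\end{equation}
Thus $H$ is closed under products. So is $H'$, because $W_{13}W_{23}=W_{12}^{-1}W_{23}W_{12}$. As $W$ is invertible, $1\otimes1$ is a polynomial in $W$ without constant term. Hence $1\in H$ and $1\in H'$.

If $h_\alpha=0$, then $\alpha$ vanishes on $H'$, and so $\alpha(1)=0$. Consequently $\varepsilon(h_\alpha)=\alpha(1)$ defines a non-zero linear form on $H$. It is multiplicative by~\eqref{eq:conv}.

\emph{Step 3: divisibility.} Take a composition series of the faithful $H$-module $\cX$. The annihilators of its factors are maximal ideals of the finite-dimensional algebra $H$, and their product, in a suitable order, is zero. One of them is therefore contained in $\ker\varepsilon$, and so equals it. The corresponding factor is one-dimensional. Thus $\cX$ has submodules of dimensions $d$ and $d+1$ for some $d\ge0$.

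Every submodule $\cY$ is stable. Indeed, $W(\cY\otimes\cX)\subseteq\cY\otimes\cX$ says that the $E_c$-component of any element of $\cY(a,\cX(b,c))$ lies in $\cX(c,\cY(a,b))$. Exchanging $b$ and $c$ gives the condition on the $E_b$-component. By Lemma~\ref{lm:dim}, $k$ divides both $d^2$ and $(d+1)^2$. Hence $k=1$.

Now $W$ is a non-zero scalar with $W^2=W^3$, so $W=1$. The $E_c$-component of $\mu(a,\nu(b,c))$ is thus $\nu(\mu(a,b),c)$. Applying this to $\nu^{\op}$, with $b$ and $c$ exchanged, shows that the $E_b$-component is $\nu(b,\mu(a,c))$. This is the first identity of~\eqref{eq:Lie}. Adding to it the same identity with $a$ and $b$ exchanged gives $[[a,b]+[b,a],c]=0$. As substitution is injective, the second identity follows.
\end{proof}

The next proposition makes no assumption on the number of operations of higher arity.

\begin{proposition}\label{prop:higher}
If $\M$ is a multiplicatively free $s$-variety and $\dim\cX<\infty$, then every multilinear element is binary.
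\end{proposition}

\begin{proof}
By Propositions~\ref{prop:stable} and~\ref{prop:binary}, either $\cX=0$, or $\cX$ is spanned by a bracket satisfying~\eqref{eq:Lie}. In the latter case we write $L(p)=[p,*]$, and $L([p,q])=L(p)L(q)-L(q)L(p)$. In both cases, an element is binary if and only if all blocks of its expansion at a given variable are singletons.

We may assume $\cO(s)\ne0$. Indeed, iterating a non-zero operation shows that there is a least $s'\ge s$ with $\cO(s')\neq0$, and then $I^s=I^{s'}$ for all $I$.

Suppose that $\cO(n)$ contains a non-binary element, with $n\ge3$ minimal. For a multilinear $f$ of degree at least two involving $a$, let $\pi(f)$ be the sum of those components of its expansion at $a$ whose last block is not a singleton. This projection has the following properties.
\begin{enumerate}
\item[(a)] We have $\pi(uf)=u\pi(f)$ for every operator $u$, and $\pi$ kills binary elements.
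\item[(b)] The kernel of $\pi$ is spanned by the elements $u\mu(a,x)$, with $\mu\in\cX$ and $x$ a variable. By~(a), it is preserved by substituting binary monomials for variables other than $a$.
\item[(c)] If $f$ has degree $n$, then $f-\pi(f)$ is binary. Indeed, $\Gamma(T)=0$ for $2\le|T|\le n-2$ by minimality of $n$.
\end{enumerate}

\emph{Step 1: two long arguments.} Let $t\in\cO(n)$. Take non-zero $w\in\cO(S)$ and $w'\in\cO(S')$ with $|S|=|S'|=s$, which we require to be binary if $\cX\ne0$. Let $C$ be a list of $n-3$ further variables, and put $f=t(a,w,w',C)$. We claim that
\begin{equation}\label{eq:twolong}
\pi(f)=0,\qquad\text{and $f$ is binary if $s<n$.}
\end{equation}

Apply Lemma~\ref{lm:identity} to $t(a,w,y,C)$, where $y$ is a variable and $B=\{a,y\}\sqcup C$. The terms in which some $B_i$ equals $B$ lie in
\[
\sum_{x\in S}U(S\setminus\{x\})\,\cO(\{a,x,y\}\sqcup C).
\]
In any other term, all the $u_ix_i$ have degree less than $n$ and so are binary, and the one involving $a$ has degree at least two. If $\cX=0$, such a term vanishes. If $\cX\ne0$, it is killed by $\pi$, by~(a), and it is binary when $s<n$. Both statements remain true after substituting $w'$ for $y$.

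Make this substitution, and treat each resulting element $t'(a,x,w',C)$, $t'\in\cO(n)$, in the same way with respect to $w'$. We obtain $f=g+r$, where
\[
g\in\sum_{x\in S,\ y\in S'}U(S\setminus\{x\})\,U(S'\setminus\{y\})\,\cO(\{a,x,y\}\sqcup C),
\]
$\pi(r)=0$, and $r$ is binary if $s<n$. Since $s\ge2$, each type occurring in $\pi(f)=\pi(g)$ has its first block inside $S$. By symmetry it also has its first block inside $S'$. Hence $\pi(f)=\pi(g)=0$. If $s<n$, the operators in $U(S\setminus\{x\})$ and $U(S'\setminus\{y\})$ are binary, so $g=g-\pi(g)$ is binary by~(a) and~(c). This proves~\eqref{eq:twolong}.

\emph{Step 2: the cases $\cX=0$ and $s<n$.} Choose $t$ non-binary. If $\cX=0$, no singleton blocks occur, so $f=\pi(f)=0$. This contradicts injectivity of substitution.

Let $\cX\ne0$ and $s<n$. Expand $f$ at a variable of $w$. Each type of the operator $t(a,*,w',C)$ is an initial segment of a type of $f$. As $f$ is binary, so is $t(a,x,w',C)$. Expanding the latter at a variable of $w'$ shows in the same way that $t$ is binary, a contradiction.

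\emph{Step 3: the case $\cX\ne0$, $s\ge n$.} Let $t=t(x_1,\dots,x_n)\in\cO(n)$ be arbitrary, and let $v=L(y_1)\cdots L(y_{s-n})$. By~\eqref{eq:Lie}, $[a,vt]-v[a,t]$ is a sum of terms containing some $[a,y_j]$. By~\eqref{eq:svar}, $\pi([a,vt])=0$. Thus $v\pi([a,t])=0$, and so $\pi([a,t])=0$. Renaming $a$ as $b$, we get an identity
\[
[b,t(x_1,\dots,x_n)]=\sum_{i=1}^n t_i(x_1,\dots,[b,x_i],\dots,x_n),\qquad t_i\in\cO(n).
\]
Put $x_1=a$, and substitute binary monomials $q,p_2,\dots,p_n$ for $b,x_2,\dots,x_n$. The first summand is killed by $\pi$, so
\begin{equation}\label{eq:der}
L(q)\,\pi\bigl(t(a,p_2,\dots,p_n)\bigr)=\sum_{i=2}^n\pi\bigl(t_i(a,p_2,\dots,[q,p_i],\dots,p_n)\bigr).
\end{equation}

Call a tuple $(d_2,\dots,d_n)$ of positive integers \emph{null} if $\pi(t(a,p_2,\dots,p_n))=0$ for all $t\in\cO(n)$ and all binary monomials $p_i$ of degrees $d_i$. A null tuple stays null when its entries are permuted and, by~(b), when they are increased. The tuple $(s,s,1,\dots,1)$ is null by~\eqref{eq:twolong}, whereas $(1,\dots,1)$ is not null by~(c).

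We claim that, for any $d_3,\dots,d_n$, the tuple $(d,d_3,\dots,d_n)$ is null for all large $d$. This is clear if some $d_i\ge s$. For the finitely many other cases, use descending induction on $d_3+\dots+d_n$. Let $d$ be so large that $(d,d_3,\dots,d_i+1,\dots,d_n)$ is null for each $i\ge3$. Take non-zero binary monomials $p,q$ of degree $d$, and $p_i$ of degree $d_i$. In~\eqref{eq:der} only the summand $i=2$ survives, so
\begin{align*}
L(q)\,\pi\bigl(t(a,p,p_3,\dots,p_n)\bigr)&=\pi\bigl(t_2(a,[q,p],p_3,\dots,p_n)\bigr)\\
&=-L(p)\,\pi\bigl(t(a,q,p_3,\dots,p_n)\bigr).
\end{align*}
The first blocks of the first expression consist of variables of $q$, and those of the last consist of variables of $p$. Hence both vanish. As $L(q)\ne0$, the claim follows.

In particular, $(d,1,\dots,1)$ is null for some $d$, so only finitely many tuples are not null. Take a maximal one, and apply~\eqref{eq:der} with $q$ a variable. The right-hand side vanishes by maximality. So the chosen tuple is null, a contradiction.
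\end{proof}

\begin{theorem}\label{th:main}
Let $\M$ be a non-trivial homogeneous variety over any field, with finitely many binary structure operations. Suppose that $\M$ is an $s$-variety for some $s\ge2$. Then the following are equivalent:
\begin{enumerate}
\item subalgebras of free algebras are free;
\item ideals of codimension one in finitely generated free algebras are free;
\item $\M$ is equivalent to the variety of all Lie algebras.
\end{enumerate}
If the characteristic is not two, they are also equivalent to $\M$ being multiplicatively free.
\end{theorem}

\begin{proof}
The implication $(3)\Rightarrow(1)$ is the Shirshov--Witt theorem~\cite{Sh,Wi}: over any field, subalgebras of free Lie algebras are free. The implication $(1)\Rightarrow(2)$ is trivial, and (2) implies multiplicative freeness by Proposition~\ref{prop:free}.

Let $\M$ be multiplicatively free. By Proposition~\ref{prop:higher}, all structure operations are binary elements. In particular $\cX\ne0$. By Propositions~\ref{prop:stable} and~\ref{prop:binary}, $\M$ is equivalent to a variety with one operation satisfying~\eqref{eq:Lie}. Only singleton blocks occur, so $\dim\cO(n)=(n-1)!$.

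If the characteristic is not two, then $[z,z]=0$. In characteristic two, assume~(2). By~\eqref{eq:Lie} we have $[[z,z],c]=0$, so $F(z)$ is spanned by $z$ and $[z,z]$. If $[z,z]\ne0$, every non-zero free algebra has dimension at least two, and the ideal $\kk[z,z]$ of $F(z)$ contradicts~(2). In either case, $\M$ is a variety of Lie algebras.

Finally, a non-trivial Lie identity has a non-trivial multilinear consequence. Indeed, the full linearisation of a non-zero multihomogeneous element of a free associative algebra is non-zero in any characteristic, since distinct words contribute distinct words. But the multilinear component of degree $n$ of the free Lie algebra has dimension $(n-1)!=\dim\cO(n)$. Hence $\M$ satisfies no further identities.
\end{proof}

The same method applies to the LACC condition. Denote coproducts in $\M$ by $+$, and let $B\flat X$ be the kernel of the projection $B+X\to B$. That condition requires the canonical maps
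\begin{equation}\label{eq:LACC}
B\flat X+B\flat Y\to B\flat(X+Y)
\end{equation}
to be isomorphisms, see~\cite[Sec.~2]{GV}.

\begin{corollary}\label{cor:LACC}
Let $\M$ be a non-trivial homogeneous variety with finitely many binary structure operations, over a field of characteristic different from two. If~\eqref{eq:LACC} is an isomorphism for all free $B,X,Y$, then $\M$ is equivalent to the variety of all Lie algebras.
\end{corollary}

\begin{proof}
Take $B=F(S)$, $X=F(x)$ and $Y=F(y)$. We claim that composition gives a bijection
\begin{equation}\label{eq:bij}
\bigoplus_{S=S'\sqcup S''}\cX\otimes U(S')x\otimes U(S'')y\to\cO(S\sqcup\{x,y\}).
\end{equation}
Its image is the multilinear component of the image of~\eqref{eq:LACC}, so it is onto. Let $P\subseteq B\flat X$ and $Q\subseteq B\flat Y$ be the parts of degree one in $x$ and in $y$ respectively. The quotient of $F(P\oplus Q)$ by the monomials of degree at least two in $P$ or at least two in $Q$ is $P\oplus Q\oplus(\cX\otimes P\otimes Q)$. The projections onto $P$ and $Q$ induce a homomorphism from $B\flat X+B\flat Y$ to this quotient. Hence the source of~\eqref{eq:bij} embeds in the coproduct, and the claim follows.

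By induction, \eqref{eq:bij} shows that every multilinear element is binary. For $|S|=1$ it shows that $\cX$ is stable. Therefore all operators are sums of products of operators $L_\mu(b)$ with $b$ a variable. Put $k=\dim\cX$, and let $c_m=\dim U(S)$ for $|S|=m$. Then $c_0=1$ and $c_{m+1}=k\sum_j\binom mj c_jc_{m-j}$, so $c_m=k^mm!$. Thus the products of $m$ such operators, with $\mu$ ranging over a basis of $\cX$, are linearly independent, and $\M$ is multiplicatively free. Proposition~\ref{prop:binary} applies, and we conclude as in Theorem~\ref{th:main}.
\end{proof}

\section{Necessity of the assumptions}\label{sec:examples}

Our first example has infinitely many binary operations. It is modelled on the well-known set-theoretic solution of the pentagon equation on an open interval, see~\cite{KS}.

\begin{proposition}
Over any field, there is a homogeneous Nielsen--Schreier variety with countably many binary operations which is an $s$-variety for all $s\ge2$ and is not equivalent to the variety of Lie algebras.
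\end{proposition}

\begin{proof}
Take operations $[-,-]_r$ indexed by $r\in\mathbb{Q}_{>0}$. For a vector space $A$, put $\widehat A=\bigoplus_{g\in\mathbb{Q}_{>0}}At^g$. If $A$ is an algebra, equip $\widehat A$ with the product
\[
[xt^g,yt^h]=[x,y]_{g/h}\,t^{g+h}.
\]
Let $\M$ consist of those $A$ for which $\widehat A$ is a Lie algebra. This variety is defined by $[x,x]_1=0$ and by multilinear identities, which include the linearisation of the former. It is therefore homogeneous.

The functor $A\mapsto\widehat A$ identifies $\M$ with the category of Lie algebras $\mathfrak g$ graded by the additive semigroup $\mathbb{Q}_{>0}$, on which the multiplicative group $\mathbb{Q}_{>0}$ acts by automorphisms with $h\cdot\mathfrak g_g=\mathfrak g_{hg}$. The inverse functor is $A=\mathfrak g_1$, with $[x,y]_r=(1+r)^{-1}\cdot[r\cdot x,y]$. By the universal property, $\widehat{F(V)}$ is the free Lie algebra on $\widehat V$. In particular the operations $[-,-]_r$ are linearly independent, so $\M$ is not equivalent to the variety of Lie algebras. A subspace $I$ is an ideal exactly when $\widehat I$ is, and $\widehat{I^s}=(\widehat I)^s$. Hence $\M$ is an $s$-variety.

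Let $A$ be a subalgebra of $F(V)$, and let $K$ be the graded subalgebra spanned by the top-degree components of elements of $A$. Choose a graded complement $G$ of $K^2$ in $K$. By the Shirshov--Witt theorem and Lemma~\ref{lm:gens}, $\widehat K$ is the free Lie algebra on $\widehat G$. Hence $K\cong F(G)$. Lifting a homogeneous basis of $G$ to $A$ gives a filtered homomorphism $F(G)\to A$ whose associated graded map is bijective. So $A$ is free.
\end{proof}

The second example shows that homogeneity is needed over every finite field. Over the field of two elements, it is just the variety defined by $x^2=x$. Freeness of subalgebras follows from the classical leading word argument, in the spirit of Kurosh~\cite{Ku}.

\begin{proposition}
Let $\kk$ have $q$ elements. The variety of algebras with one symmetric $q$-linear operation $\omega$ such that $\omega(x,\dots,x)=x$ is non-trivial, Nielsen--Schreier, and an $s$-variety for all $s\ge2$. It is not equivalent to the variety of Lie algebras.
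\end{proposition}

\begin{proof}
Iterating the identity gives $I^s=I$ for every ideal $I$. For a symmetric $\omega$, the map $x\mapsto\omega(x,\dots,x)$ is linear, since $\binom qi=0$ in $\kk$ for $0<i<q$ and $\alpha^q=\alpha$ for $\alpha\in\kk$. So the identity need only be imposed on a basis. Consequently, a free algebra has a basis of \emph{reduced words}. These are the generators and the expressions $\omega(u_1,\dots,u_q)$, where $u_1,\dots,u_q$ is an unordered list of reduced words that are not all equal. In particular the variety is non-trivial. The operation $\omega$ is not a Lie polynomial, as $\omega(x,\dots,x)\neq0$.

Well-order the generators. Then well-order reduced words by degree and, within a degree, by comparing the non-increasing lists of arguments lexicographically. If the leading words $u_i$ of elements $f_1,\dots,f_q$ are not all equal, the leading word of $\omega(f_1,\dots,f_q)$ is $\omega(u_1,\dots,u_q)$.

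Let $\Lambda$ be the set of leading words of the non-zero elements of a subalgebra $A$. Let $P$ consist of the words of $\Lambda$ that are not reduced words $\omega(u_1,\dots,u_q)$ with all $u_i\in\Lambda$. For $p\in P$, choose $f_p\in A$ with leading word $p$. By induction on the degree, each word of $\Lambda$ is uniquely a reduced word in the elements of $P$. Hence the reduced words in the $f_p$ have distinct leading words, and these exhaust $\Lambda$. They form a basis of $A$, so $A$ is free on the $f_p$.
\end{proof}

\end{document}
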